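\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\hh}{\mathsf h}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Closed orbits of virtual fibrations]{Closed orbits of virtual fibrations in free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed oriented hyperbolic $3$-manifold $M$ and a free subgroup $F$ of $\pi_1(M)$ with a chosen finite basis, we construct a fibered finite cover of $M$ with the following property: an element of $F$ is, up to a power, a closed orbit of the pseudo-Anosov suspension flow if and only if it is conjugate in $F$ to a positive word. The same holds for the directed cycles of any $\pi_1$-injective finite directed graph in $M$.

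This strengthens Agol's virtual fibering theorem, which prescribes a cohomology class but not the homotopy classes of orbits.
\end{abstract}

\maketitle

\section{Introduction}
A closed oriented hyperbolic $3$-manifold is a quotient $M=\G\ba\HH$, where $\G$ is a torsion-free cocompact lattice in $\operatorname{PSL}_2(\mathbb C)$. If a finite cover $N=\G'\ba\HH$ fibers over the circle, then the monodromy is pseudo-Anosov, and its suspension is a flow $\varphi$ on $N$. We call $\varphi$ a \emph{virtual suspension flow} of $M$, and use the same letter for its lift to $\HH$. A nontrivial $g\in\G$ is \emph{$\varphi$-periodic} if some positive power of $g$ lies in $\G'$ and maps an orbit in $\HH$ to itself, moving it forward. The axis of $g$ then projects to an oriented closed geodesic of $N$ which is, up to multiples, freely homotopic to a closed orbit.

Virtual suspension flows exist by the work of Agol \cite{A1,A2}, but his construction does not tell us what their closed orbits are. To what extent can the periodic elements be chosen in advance? We show that they can be chosen throughout any finitely generated free subgroup. A \emph{positive word} is a nonempty product of basis elements, without inverses.

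\begin{thm}\label{m1}
Let $g_1,\dots,g_r$ be a basis of a free subgroup $F<\G$. There is a virtual suspension flow $\varphi$ of $M$ such that a nontrivial element of $F$ is $\varphi$-periodic if and only if it is conjugate in $F$ to a positive word in $g_1,\dots,g_r$.
\end{thm}

Thus one finite cover decides infinitely many closed geodesics at once, in both directions. We assume nothing about the geometry of $F$: the generators may be short, and their holonomies are arbitrary. For $r\ge2$ the flow contains a horseshoe with the given generators, in the sense that every bi-infinite positive word is shadowed by a unique orbit (Proposition \ref{exist}). Some positivity condition is unavoidable, because the fibration class is positive on closed orbits and vanishes on commutators.

A basis is the same thing as a directed rose, and the rose may be replaced by any graph.

\begin{thm}\label{m2}
Let $\mathcal G$ be a finite connected directed graph whose fundamental group is identified with a subgroup of $\G$. There is a virtual suspension flow $\varphi$ such that a nontrivial $g\in\pi_1(\mathcal G)$ is $\varphi$-periodic if and only if it is freely homotopic in $\mathcal G$ to a directed closed path.
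\end{thm}

For example, an acyclic orientation gives a flow for which a given free subgroup has no periodic element. Another special case is the following.

\begin{cor}\label{m3}
Let $\gamma_1,\dots,\gamma_k\in\G$ have distinct axes. For each $i$, choose one of three options: $\gamma_i$ is periodic, $\gamma_i^{-1}$ is periodic, or neither is. Then some virtual suspension flow realizes all these choices.
\end{cor}

We have not seen the question above treated in the literature. The closest result is Agol's theorem \cite{A1} that any rational cohomology class lies virtually in the closure of a fibered cone. It restricts closed orbits through their homology classes. For a given flow, the orbits which avoid a transverse surface were studied by Liu \cite{Liu} and, in terms of guts, by Huang \cite{Hu}. Landry, Minsky and Taylor \cite{LMT1} realize a given endperiodic map inside a fibered hyperbolic manifold, but that manifold is built for the purpose, whereas ours must cover $M$. Geometric and topological conditions that force a flow to have closed orbits appear in the work of Frankel \cite{Fra} and of Buckminster and Rosevear \cite{BR}.

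Our theorems say nothing about elements outside the given free group, and in particular about the other elevations of its closed geodesics. They give no bound on the degree of the cover, and we do not treat manifolds with cusps.

\medskip

To prove Theorem \ref{m1}, we enlarge $F$ to a free group $H$ and identify the Kleinian manifold of $H$ with a handlebody $W$ assembled from flow boxes. This is the usual isolating block of a horseshoe (cf.\ \cite{BiW,Co}), and its boundary is divided into an exit set $R_+$ and an entrance set $R_-$.

In section \ref{sec:close} we extend $R_+$ to a closed quasi-Fuchsian surface, by laying chains of small Kahn--Markovic surfaces along $\partial R_+$ on the sphere at infinity. The resulting surface need not be nearly geodesic, and this is what allows $F$ to be arbitrary. In section \ref{sec:fib} we use it to build a compact manifold $X\supset W$ whose two boundary components minimize the Thurston norm in a finite cover. Theorems of Agol and of Landry--Minsky--Taylor then give a suspension flow which, after a blowup, enters $X$ through one of them and leaves through the other.

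In section \ref{sec:orbits} we compare this flow with the horseshoe. The signed number of orbits running from one arc to another turns out not to depend on the flow (Lemma \ref{comp}). Applied to arcs taken from the horseshoe, this produces the closed orbits. Applied to arcs taken from the pseudo-Anosov flow, it excludes all others.

\section{Preliminaries}
For $Q<\G$, let $\La(Q)\subset S^2$ be the limit set and $\Om(Q)=S^2-\La(Q)$. We call $Q$ \emph{quasiconvex} if it is finitely generated and $\Om(Q)\neq\emptyset$. By tameness \cite{A0,CG} and the covering theorem \cite{Ca}, every finitely generated free subgroup of $\G$ is quasiconvex, and every quasiconvex subgroup has compact Kleinian manifold
$$C(Q):=Q\ba(\HH\cup\Om(Q)).$$
If $Q_1,Q_2$ are quasiconvex, then so is $Q_1\cap Q_2$, and $\La(Q_1\cap Q_2)=\La(Q_1)\cap\La(Q_2)$ \cite{SS}.

A set $K\subset\HH\cup S^2$ is \emph{$J$-cocompact} if $K=JK_0$ for a compact set $K_0$. It is \emph{precisely invariant} under $J$ in $Q$ if $JK=K$ and $qK\cap K=\emptyset$ for all $q\in Q-J$. We fix a point $o\in\HH$.

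\begin{thm}[\cite{A2,HW}]\label{retract}
A quasiconvex subgroup $J<\G$ is a retract of a finite index subgroup of $\G$, and is an intersection of finite index subgroups.
\end{thm}

The next theorem is proved using the mixing of the frame flow. For this formulation see also \cite{BeW,KW}.

\begin{thm}[\cite{KM}]\label{km}
Every open round annulus in $S^2$ contains a curve which separates its two boundary circles and is the limit set of a quasi-Fuchsian closed surface subgroup of $\G$.
\end{thm}

\noindent{\bf Fibered cones:} Let $N$ be a finite cover of $M$, and let $x$ be the Thurston norm on $H^1(N;\R)$. It is piecewise linear, and pulling back to a finite cover multiplies it by the degree \cite[Corollary 6.13]{Ga}. A closed fibered cone has the form $\{x=\lambda\}$ for a linear functional $\lambda\le x$ \cite{Th}. By Fried \cite{Fr}, it carries a pseudo-Anosov suspension flow $\varphi$ such that every class in the closed cone is nonnegative on closed orbits, and every rational class $\theta$ in its interior comes from a fibration transverse to $\varphi$.

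After a change of time, such a fibration lifts to a \emph{height function} $\hh:\HH\to\R$ with
$$\hh(\gamma p)=\hh(p)+\theta(\gamma)\quad(\gamma\in\pi_1N),\qquad \hh(\varphi_tp)=\hh(p)+t.$$

\begin{thm}[{\cite[Theorem 5.1]{A1}, \cite{A2}}]\label{agol}
Every nonzero class in $H^1(N;\Q)$ pulls back, in some finite cover of $N$, to a class in a closed fibered cone.
\end{thm}

A \emph{dynamic blowup} of $\varphi$, introduced by Mosher \cite{Mo}, is a flow $\varphi^\sharp$ obtained by opening some singular orbits into complexes of invariant annuli. We use only the following property. There is a map $\kappa:N\to N$, homotopic to the identity, which maps each orbit of $\varphi^\sharp$ onto an orbit of $\varphi$ by a direction-preserving local homeomorphism, and which is a homeomorphism over the complement of the singular orbits. We also write $\kappa$ for its lift to $\HH$ at bounded distance from the identity.

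\begin{thm}[\cite{LMT2}]\label{lmt}
Let $\varphi$ be a pseudo-Anosov suspension flow on $N$. A norm minimizing co-oriented embedded surface which pairs nonnegatively with all closed orbits is isotopic to a surface positively transverse to a dynamic blowup of $\varphi$.
\end{thm}

\begin{lem}\label{qg}
The orbits of $\varphi$ in $\HH$ are uniform quasigeodesics, and two distinct orbits are never at finite Hausdorff distance.
\end{lem}
\begin{proof}
By cocompactness $\hh$ is coarsely Lipschitz and the flow moves points a bounded distance in unit time. This gives the first claim. If two orbits are at finite Hausdorff distance, then their points of equal height are at bounded distance in $\HH$. By cocompactness they are at bounded distance within the lifted fibers as well. But a lifted pseudo-Anosov map drives any two distinct points arbitrarily far apart, in forward or in backward time.
\end{proof}

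\section{Closing up a subsurface at infinity}\label{sec:close}
We begin with three ping-pong lemmas. They are versions of the Klein--Maskit combination theorems, and their use together with separability goes back to \cite{Gi,BC}. We give the proofs because we need to know where the limit sets lie.

\begin{lem}\label{sep}
Let $J<Q<\G$ with $J$ quasiconvex, and let $K\subset\HH\cup\Om(Q)$ be $J$-cocompact. Then $Q$ has a finite index subgroup $Q'$ which contains $J$, retracts onto $J$, and in which $K$ is precisely invariant under $J$.
\end{lem}
\begin{proof}
Write $K=JK_0$. Only finitely many $q\in Q$ satisfy $qK_0\cap K_0\ne\emptyset$. By Theorem \ref{retract} we can choose $Q'$ so that it retracts onto $J$ and contains none of these elements except those in $J$. If $q\in Q'$ and $qK\cap K\neq\emptyset$, then $JqJ\subset Q'$ contains one of them. Hence $q\in J$.
\end{proof}

\begin{lem}\label{free}
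Let $I,\Delta$ be quasiconvex. Let $d\subset\Om(I)$ be a closed disc which is disjoint from its other $I$-translates, and suppose that $\La(\Delta)\subset\inte d$. Then some finite index subgroup $\Delta'<\Delta$ satisfies
$$\la I,\Delta'\ra=I*\Delta'\quad\text{and}\quad \Om(I)-Id\subset\Om(\la I,\Delta'\ra).$$
In particular, a finitely generated free subgroup of $\G$ is a free factor of free subgroups of $\G$ of every larger finite rank.
\end{lem}
\begin{proof}
Apply Lemma \ref{sep} to $\{e\}<\Delta$ and $K=S^2-\inte d$. Nontrivial elements of $\Delta'$ map $K$ into $d$, and nontrivial elements of $I$ map $d$ into $K$. So every reduced word involving $\Delta'$ maps the nonempty open set $\Om(I)-Id$ into $Id$, which gives both claims. For the last assertion, let $\Delta$ be a free subgroup of large rank, conjugated so that its limit set lies in $\inte d$, and take a free factor of $\Delta'$.
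\end{proof}

\begin{lem}\label{join}
Let $Q_1,Q_2$ be quasiconvex and $J=Q_1\cap Q_2$. Let $E$ be a $J$-cocompact subset of $\Om(Q_1)\cap\Om(Q_2)$. There are finite index subgroups $Q_i'<Q_i$ containing $J$ such that $E\subset\Om(\la Q_1',Q_2'\ra)$.
\end{lem}
\begin{proof}
The sets $\La(Q_1)-\La(J)$, $\La(Q_2)-\La(J)$ and $E$ project to pairwise disjoint compact subsets of the closed surface $J\ba\Om(J)$. Choose $J$-invariant open neighborhoods $V_1,V_2$ of the first two, whose closures in $\Om(J)$ are disjoint from each other and from $E$.

The set $K_i=\Om(J)-V_i$ is $J$-cocompact and lies in $\Om(Q_i)$. Let $Q_i'$ be given by Lemma \ref{sep}. For $q\in Q_i'-J$, the set $qK_i$ lies in $\Om(Q_i)\subset\Om(J)$ and misses $K_i$, so $qK_i\subset V_i$. Also $V_1\subset K_2$ and $V_2\subset K_1$.

An element of $\la Q_1',Q_2'\ra-J$ is an alternating product of elements of $Q_1'-J$ and $Q_2'-J$. It therefore maps the open set $\Om(J)-(\overline V_1\cup\overline V_2)$ into $V_1\cup V_2$. Hence this open set, which contains $E$, lies in $\Om(\la Q_1',Q_2'\ra)$.
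\end{proof}

Now let $I$ be quasiconvex. Let $R\subset\partial C(I)$ be a compact connected surface with nonempty boundary such that $\pi_1(R)\to I$ is an isomorphism. Let $R^*$ be a closed regular neighborhood of $R$ in $\partial C(I)$, and let $U\subset R^*-R$ be an open neighborhood of the core curves of the annuli $R^*-R$. A tilde denotes the preimage in $\Om(I)$.

\begin{prop}\label{close}
There are a quasiconvex closed surface subgroup $\Delta<\G$ containing $I$ and a $\Delta$-invariant simply connected component $D$ of $\Om(\Delta)$ such that
$$\La(\Delta)\subset\La(I)\cup\wt U\quad\text{and}\quad \wt R\subset D\subset\wt R^*.$$
\end{prop}
\begin{proof}
\noindent{\bf Step 1:} Follow each core curve by a cyclic chain of small round circles in $U$, with consecutive circles crossing. Lift each circle to $\wt U$. We take the circles so small that each lift lies in the interior of a closed disc $d_j\subset\wt U$ disjoint from its other $I$-translates.

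By Theorem \ref{km} there are quasi-Fuchsian closed surface groups $\Delta_1,\dots,\Delta_k$ whose limit circles $\La(\Delta_j)\subset\inte d_j$ run as close to these lifts as we wish. Then consecutive limit circles still meet in $\partial C(I)$. In each annulus of $R^*-R$ their union is path connected and contains an essential loop, hence an essential simple closed curve.

These simple closed curves bound an open surface $R'$ with $R\subset R'\subset R^*$ and $\pi_1(R')=\pi_1(R)$. So $\wt R'$ is a simply connected domain in $S^2$, and its boundary is connected. This boundary consists of $\La(I)$ and the lifts of the curves. Every translate of a limit circle is joined to such a lift through its chain. Therefore
$$Z:=\La(I)\cup I\bigl(\La(\Delta_1)\cup\dots\cup\La(\Delta_k)\bigr)$$
is connected and contains $\partial\wt R'$.

\medskip
\noindent{\bf Step 2:} Put $E=\Om(I)-\wt U$, an $I$-cocompact set containing $\wt R$. By Lemma \ref{free}, for each $j$ there is a quasiconvex group $B_j$ which contains $I$ and a finite index subgroup of $\Delta_j$, and which satisfies $E\subset\Om(B_j)$.

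Suppose that a quasiconvex group $B'$ contains $I$ and finite index subgroups of $\Delta_1,\dots,\Delta_{j-1}$, and that $E\subset\Om(B')$. Apply Lemma \ref{join} to $B'$, $B_j$ and the set $JE$, where $J=B'\cap B_j\supset I$. The resulting group has the same properties with $j$ in place of $j-1$. By induction we obtain a group $B'$ which has them for all of $\Delta_1,\dots,\Delta_k$. Set
$$B:=\la I,\ \Delta_1\cap B',\ \dots,\ \Delta_k\cap B'\ra.$$
Then $B$ is finitely generated and $E\subset\Om(B)$. So $B$ is quasiconvex and
$$Z\subset\La(B)\subset\La(I)\cup\wt U.$$
Each $b$ in one of the listed generating subgroups satisfies $bZ\cap Z\neq\emptyset$. Hence $BZ$ is connected, and so is its closure $\La(B)$.

\medskip
\noindent{\bf Step 3:} Let $D$ be the component of $\Om(B)$ containing $\wt R$, and let $\Delta$ be its stabilizer in $B$. Then $I<\Delta$. Since $D$ misses $\partial\wt R'$, it lies in $\wt R'\subset\wt R^*$. Since $\La(B)$ is connected, $D$ is simply connected.

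The quotient $\Delta\ba D$ is a component of $\partial C(B)$. So $\Delta$ is a closed surface group, and it is quasiconvex. As $D$ is $\Delta$-cocompact, it is closed in $\Om(\Delta)$, and is therefore a component of $\Om(\Delta)$. Finally $\La(\Delta)\subset\La(B)$.
\end{proof}

\section{Virtual fibrations transverse to a sutured manifold}\label{sec:fib}
In this section $H<\G$ is quasiconvex and $W=C(H)$. We suppose that $\partial W$ is the union of two connected $\pi_1$-injective surfaces $R_+$ and $R_-$, meeting along their common nonempty boundary, and that
\begin{equation}\label{hp}
H_*(W,R_+;\Q)=0.
\end{equation}
Since $\chi(\partial W)=2\chi(W)$, it follows that $\chi(R_+)=\chi(W)=\chi(R_-)$.

\begin{prop}\label{X}
There are a quasiconvex group $G>H$ which retracts onto $H$, and a compact aspherical submanifold $X\subset G\ba\HH$ with $\pi_1(X)=G$, such that:
\begin{enumerate}
\item $X=W\cup(P\times[0,1])$, where $W$ is embedded so as to induce the inclusion $H<G$, $P$ is a compact surface, and $\partial P\times[0,1]$ is attached along an arbitrarily thin collar of $\partial R_-$ in $R_-$;
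\item $\partial X$ consists of two connected surfaces $S_+$ and $S_-$ of the same genus, where $S_+\supset R_+$, and $S_-$ contains $R_-$ minus this collar;
\item for each sign, $G=H*_{\pi_1(R_\pm)}\pi_1(S_\pm)$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent{\bf Step 1:} Let $R^*$ be a closed regular neighborhood of $R_+$ in $\partial W$. Choose lifts $\wt R\subset\wt R^*$ of $R_+\subset R^*$ to $\Om(H)$, and let $I\cong\pi_1(R_+)$ be their stabilizer. Then $\wt R^*$ is precisely invariant under $I$ in $H$.

Pushing $R_-$ inward, we get a copy $W_1\subset W$ of $W$ with $W_1\cap\partial W=R_+$. Let $\wt W_1$ be its preimage in $\HH\cup\Om(H)$. Let $T$ be a thin open regular neighborhood in $W$ of the core curves of $R^*-R_+$, disjoint from $W_1$ and with $T\cap\partial W\subset R^*$. Let $V$ be the union of those lifts of components of $T$ which meet $\wt R^*$. Each lift of a component of $T$ meets exactly one lift of $R^*$. So $V$ is precisely invariant under $I$ in $H$.

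Apply Proposition \ref{close} with $\wt U=V\cap S^2$ to obtain $\Delta$ and $D$. The set $K=(\HH\cup\Om(I))-V$ is $I$-cocompact and misses $\La(\Delta)$. By Lemma \ref{sep} we may replace $\Delta$ by a finite index subgroup which retracts onto $I$ and in which $K$ is precisely invariant under $I$. We then have
\begin{equation}\label{pp}
\delta K\subset V\quad(\delta\in\Delta-I),\qquad h(V\cup\wt R^*)\subset K-\wt R^*\quad(h\in H-I).
\end{equation}

\medskip
\noindent{\bf Step 2:} Let $G=\la H,\Delta\ra$. Consider a word $h_0\delta_1h_1\cdots\delta_mh_m$ with $m\geq1$, $\delta_j\in\Delta-I$, $h_j\in H$, and $h_j\notin I$ for $0<j<m$. By \eqref{pp} it maps $\wt W_1\subset K$ into $HV$, which is disjoint from $\wt W_1$. Hence $G=H*_I\Delta$, and $\wt W_1$ is precisely invariant under $H$ in $G$. The retraction $\Delta\to I$ extends to a retraction $G\to H$.

An element of $G-\Delta$ has the form $\delta_0h_1\delta_1\cdots h_m\delta_m$ with $m\ge1$, $h_j\in H-I$, $\delta_j\in\Delta$, and $\delta_j\notin I$ for $0<j<m$. By \eqref{pp}, the element $h_1\delta_1\cdots h_m\delta_m$ maps $D\subset\wt R^*$ into the complement of $\wt R^*$, and $\delta_0$ preserves the complement of $D$. So $D$ is precisely invariant under $\Delta$ in $G$.

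It follows that $D$ is a component of $\Om(G)$, that $G$ is quasiconvex, and that $S_+:=\Delta\ba D$ is a component of $\partial C(G)$. Moreover $W_1$ embeds in $C(G)$, meeting $\partial C(G)$ exactly in $R_+\subset S_+$.

\medskip
\noindent{\bf Step 3:} Let $X$ be the union of $W_1$ and a thin collar $S_+\times[0,1]$ which meets $W_1$ in $R_+\times[0,1]$. This gives (1), with $P$ the closure of $S_+-R_+$. The other boundary component $S_-$ is a union of copies of $R_-$ and $P$. It is connected because $R_-$ is connected and each component of $P$ meets $\partial R_-$. Also $\chi(S_-)=\chi(S_+)$, and (2) follows.

For each sign, $X$ deformation retracts to $W\cup S_\pm$. With the plus sign, this shows that $X$ is aspherical and $\pi_1(X)=H*_I\Delta=G$. With the minus sign, van Kampen's theorem gives the other half of (3); the edge group injects into both factors because it injects into $G$. Finally, we push $X$ into the interior of $C(G)$.
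\end{proof}

Let $\wt X\subset\HH$ be the preimage of $X$, and let $\partial_\pm\wt X$ be the preimage of $S_\pm$. Each component of $\partial\wt X$ is a properly embedded plane and separates $\HH$.

\begin{prop}\label{fib}
Let $x_1,\dots,x_n\in H$, and suppose that a homomorphism $\xi:H\to\Z$ satisfies $\xi(x_i)=1$ for all $i$. There is a virtual suspension flow $\varphi$, with a height function $\hh$ and a dynamic blowup $\varphi^\sharp$, such that:
\begin{enumerate}
\item $\varphi^\sharp$ is transverse to $\partial\wt X$, leaving $\wt X$ through $\partial_+\wt X$ and entering through $\partial_-\wt X$;
\item for some $c,C>0$, all $v\in G$, and all positive words $u$ in $x_1,\dots,x_n$,
$$\hh(vuo)-\hh(vo)\ge c|u|-C.$$
\end{enumerate}
\end{prop}
\begin{proof}
\noindent{\bf Step 1:} By Lemma \ref{sep} there is a finite index subgroup $\G_1<\G$ which retracts onto $G$, such that $X$ embeds in $N_1=\G_1\ba\HH$. As $X$ is aspherical, the retraction is induced by a map $\rho:N_1\to X$. Co-orient $S_+$ out of $X$ and $S_-$ into $X$. Both are dual to the same class $\psi\in H^1(N_1;\Z)$, and $\psi$ vanishes on $G$.

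We claim that $S_+$ is norm minimizing. This is the familiar fact that homology products are taut (cf.\ \cite{FK}). Let $\mathsf g$ be the genus of $S_+$. By excision and \eqref{hp}, the inclusion $S_+\to X$ is a rational homology equivalence. An embedded surface dual to $\psi$ therefore has a component $Y$ with $\rho_*[Y]=m[S_+]$ in $H_2(X;\Q)$ for some $m\ne0$. On $H^1(X;\Q)$, the form
$$(a,b)\mapsto\la\rho^*a\smile\rho^*b,[Y]\ra=m\la a\smile b,[S_+]\ra$$
has rank $2\mathsf g$. So $Y$ has genus at least $\mathsf g$. Hence $x(\psi)=2\mathsf g-2$, and $\partial X$ is a norm minimizing surface dual to $2\psi$.

\medskip
\noindent{\bf Step 2:} Extend $\xi$ to $\G_1$ by the retractions $\G_1\to G\to H$. Choose a rational $\e>0$ such that $t\mapsto x(\psi+t\xi)$ is affine on $[0,2\e]$, and put $\eta=\psi+\e\xi$. Then $\eta(x_i)=\e$.

By Theorem \ref{agol} there is a finite cover $N=\G'\ba\HH$ of $N_1$ in which $\eta$ lies in a closed fibered cone $\{x=\lambda\}$. On the pulled back segment from $\psi$ to $\psi+2\e\xi$, the function $x-\lambda$ is affine, nonnegative, and zero at the midpoint. So it vanishes at $\psi$.

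Let $\varphi$ be the flow of this cone. The preimage of $\partial X$ in $N$ is norm minimizing and pairs nonnegatively with the closed orbits of $\varphi$. Theorem \ref{lmt} now gives (1), once we conjugate both flows by a homeomorphism of $N$ isotopic to the identity.

\medskip
\noindent{\bf Step 3:} Fix a rational class $\theta_0$ in the interior of the cone, with height function $\hh_0$. For rational $s>0$, the class $\eta+s\theta_0$ is also in the interior. Let $\hh$ be its height function. Since $\G'$ has finite index in $\G_1$,
$$\hh(\gamma o)=\eta(\gamma)+s\,\hh_0(\gamma o)+O(1)\qquad(\gamma\in\G_1).$$
Now $\eta(vu)-\eta(v)=\e|u|$, while $|\hh_0(vuo)-\hh_0(vo)|\le C_0|u|$ with $C_0$ independent of $s$, $v$ and $u$. Taking $s<\e/C_0$ gives (2).
\end{proof}

\section{Closed orbits and positive words}\label{sec:orbits}
Let $F=\la g_1,\dots,g_r\ra$ be as in Theorem \ref{m1}, and put $n=2r+1$. By Lemma \ref{free}, $F$ lies in a free subgroup $H<\G$ with a basis $x_1,\dots,x_n$ such that $x_{2i}=g_i$. The generators of odd index will keep $F$ away from the boundary of $X$.

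\subsection{The horseshoe handlebody}
Fix disjoint closed intervals $I_1<\dots<I_n$ in $(0,1)$. Take a central cube and $n$ further cubes, called \emph{tubes}, each a copy of $[0,1]^3$ with coordinates $(y,z,t)$. Glue the bottom $\{t=0\}$ of the $i$th tube to the rectangle $I_i\times[0,1]\times\{1\}$ in the top of the central cube. Glue its top to the rectangle $[0,1]\times I_i\times\{0\}$ in the bottom of the central cube. All gluing maps are increasing and affine in $y$ and in $z$.

The result is a handlebody $W$ of genus $n$. Label by $x_i$ the loop which runs upward through the $i$th tube. The manifold $C(H)$ is also a handlebody, and every automorphism of the fundamental group of a handlebody is induced by a homeomorphism \cite{Mc}. So we may identify $W$ with $C(H)$ compatibly with these labels.

Let $R_+$ consist of the faces $y\in\{0,1\}$ of all the cubes, together with the unglued part of the top of the central cube. Let $R_-$ consist of the faces $z\in\{0,1\}$ of all the cubes, together with the unglued part of the bottom of the central cube. These are two surfaces which cover $\partial W$ and meet along their common boundary.

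In the universal cover $\wt W$, consider the following chains. In the central cube belonging to $e\in H$, put
$$\alpha=[0,1]\times\{\tfrac12\}\times\{\tfrac12\},\qquad \beta=\{\tfrac12\}\times[0,1]\times\{\tfrac34\}.$$
Let $\sigma$ be the sum of these rectangles:
\begin{itemize}
\item $[0,1]\times\{\frac12\}\times[\frac12,1]$ in the same central cube;
\item $\{z=\frac12\}$ in each of the $n$ tubes leaving the top of this cube;
\item for each $i$, the flat rectangle in the central cube of $x_i$ which joins the top edge of the rectangle in the $i$th tube to $x_i\alpha$.
\end{itemize}
Write $\wt R_\pm$ for the full preimage of $R_\pm$. The arc $\alpha$ has its endpoints on $\wt R_+$, and $\beta$ has its endpoints on $\wt R_-$. With suitable orientations,
\begin{equation}\label{bd}
\partial\sigma\equiv\alpha-\sum_{i=1}^nx_i\alpha\pmod{\wt R_+}.
\end{equation}
The arc $\beta$ crosses $\sigma$ exactly once, transversely. It misses $v\sigma$ for every $v\in H-\{e\}$, and it misses every translate of $\alpha$.

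\begin{lem}\label{model}
\begin{enumerate}
\item $R_+$ and $R_-$ are connected and $\pi_1$-injective, and \eqref{hp} holds.
\item No nontrivial element of $F$ is conjugate in $H$ into $\pi_1(R_+)$ or $\pi_1(R_-)$.
\item The arcs $v\alpha$, $v\in H$, generate $H_1(\wt W,\wt R_+;\Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
The surface $R_+$ deformation retracts to a graph with two vertices $p_0,p_1$, which are the faces $y=0$ and $y=1$ of the central cube. There is a loop labeled $x_1$ at $p_0$ and a loop labeled $x_n$ at $p_1$. For $1\le i<n$ there is an edge from $p_1$ to $p_0$ labeled $x_i^{-1}x_{i+1}$. It runs down one side of tube $i$, across the gap between $I_i$ and $I_{i+1}$, and up one side of tube $i+1$. The surface $R_-$ has the same description, with edge labels $x_ix_{i+1}^{-1}$.

At each vertex the labels of the outgoing edges begin with distinct letters. So a cyclically reduced loop in either graph spells a cyclically reduced word, and $R_\pm$ are $\pi_1$-injective. Every label contains a letter of odd index, which proves (2).

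The group $H_1(R_+;\Q)$ has dimension $n$. Its image in $H_1(W;\Q)$ contains $x_1$, $x_n$ and the second differences $x_{i-1}-2x_i+x_{i+1}$. A linear form which kills these vectors takes the $x_i$ to an arithmetic progression vanishing at both ends, so it is zero. This proves \eqref{hp}.

Since $\wt W$ is contractible, (3) says that the union of $\wt R_+$ and the arcs $v\alpha$ is connected. The arc $v\alpha$ joins the two $y$-faces of the central cube of $v$. By the description of the graph, $\wt R_+$ joins a $y$-face of the cube of $v$ to one of $vx_1$, and a $y$-face of the cube of $vx_i$ to one of $vx_{i+1}$. Every component of $\wt R_+$ contains such a face, so (3) follows.
\end{proof}

We now apply Propositions \ref{X} and \ref{fib}, with $\xi(x_i)=1$, and fix the resulting $G$, $X$, $\varphi$, $\varphi^\sharp$ and $\hh$. We take the collar in Proposition \ref{X}(1) so thin that $\beta$ has its endpoints on $\partial_-\wt X$. By excision and Lemma \ref{model}(3),
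\begin{equation}\label{gen}
\text{the arcs $v\alpha$, $v\in G$, generate $H_1(\wt X,\partial_+\wt X;\Z)$.}
\end{equation}

\subsection{Comparison of the two flows}
For $L\in\R$, set
$$A_L:=\partial_+\wt X\cup\{p\in\wt X:\hh(\kappa p)\ge L\}.$$
Let $a$ be a relative $1$-cycle of $(\wt X,\partial_+\wt X)$. An \emph{$L$-filling} of $a$ is a $2$-chain $\Sigma$ in $\wt X$ such that $\partial\Sigma-a$ is supported in $A_L$.

Let $b$ be a properly embedded arc in $\wt X$ with endpoints on $\partial_-\wt X$. By duality $H_2(\wt X,\wt X-b)\cong\Z$. So a $2$-chain $\Sigma$ whose boundary misses $b$ has an intersection number $\Sigma\cdot b$.

The next lemma is a homological form of Wa\.zewski's principle (cf.\ \cite{Co}).

\begin{lem}[Comparison Lemma]\label{comp}
Flowing $a$ forward by $\varphi^\sharp$ until it reaches $A_L$ sweeps out an $L$-filling of $a$. If $b$ is disjoint from $a$ and from $A_L$, then all $L$-fillings of $a$ have the same intersection number with $b$.
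\end{lem}
\begin{proof}
Along each orbit of $\varphi^\sharp$, the function $\hh\circ\kappa$ is strictly increasing and tends to $+\infty$. An orbit can leave $\wt X$ only by crossing $\partial_+\wt X$ transversely. So the first time at which the forward orbit of $p\in\wt X$ meets $A_L$ is finite and depends continuously on $p$. Hence the flow gives a strong deformation retraction of $\wt X$ onto $A_L$. This proves the first claim, and shows that $H_2(\wt X,A_L)=0$.

The difference of two $L$-fillings is a relative cycle of $(\wt X,A_L)$. Since $A_L\subset\wt X-b$, its class in $H_2(\wt X,\wt X-b)$ is zero.
\end{proof}

The horseshoe supplies a second kind of filling. For $v\in G$ and $m\geq1$, put
$$\Sigma_m(v):=\sum_{|u|<m}vu\sigma,$$
where $u$ runs over the empty word and the positive words in $x_1,\dots,x_n$. By \eqref{bd},
$$\partial\Sigma_m(v)\equiv v\alpha-\sum_{|u|=m}vu\alpha\pmod{\partial_+\wt X}.$$
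By Proposition \ref{fib}(2), for any given $v$ and $L$,
\begin{equation}\label{fill}
\text{$\Sigma_m(v)$ is an $L$-filling of $v\alpha$ for all large $m$.}
\end{equation}

\begin{prop}\label{exist}
Let $(v_k)_{k\in\Z}$ be a sequence in $H$ such that $v_k^{-1}v_{k+1}\in\{x_1,\dots,x_n\}$ for all $k$. There is a unique orbit of $\varphi$ at finite Hausdorff distance from $\{v_ko\}$, and it runs in the direction of increasing $k$. Consequently, every element of $H$ which is conjugate in $H$ to a positive word is $\varphi$-periodic.
\end{prop}
\begin{proof}
Fix $k\ge1$, and choose $L$ so large that $v_k\beta$ misses $A_L$. The element $v_{-k}^{-1}v_k$ is a positive word, and distinct positive words are distinct elements of $H$. Therefore
$$\Sigma_m(v_{-k})\cdot v_k\beta=\pm1\qquad(m>2k).$$
By \eqref{fill} and Lemma \ref{comp}, the filling of $v_{-k}\alpha$ swept out by the flow must meet $v_k\beta$. Applying $\kappa$, we get an orbit of $\varphi$ which passes within a bounded distance of $v_{-k}o$, and later within a bounded distance of $v_ko$. The bound does not depend on $k$.

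The sequence $(v_ko)$ is a quasigeodesic, because $H$ is convex cocompact. By Lemma \ref{qg} and the Morse lemma, these orbit segments stay uniformly close to $\{v_jo:|j|\le k\}$. A subsequence converges to an orbit with the required properties. It is unique by Lemma \ref{qg}.

If $g$ is conjugate in $H$ to a positive word, then some such sequence is shifted forward by $g$. A positive power of $g$ lying in $\G'$ then preserves the corresponding orbit, by uniqueness, and moves it forward.
\end{proof}

\begin{prop}\label{only}
If $g\in F$ is $\varphi$-periodic, then $g$ is conjugate in $F$ to a positive word in $g_1,\dots,g_r$.
\end{prop}
\begin{proof}
The conclusion says that the cyclic reduction of $g$ is positive, so we may replace $g$ by a positive power. Thus we assume that $g\in\G'$ moves an orbit $\ell$ of $\varphi$ forward and preserves each of its stable and unstable prongs.

\medskip
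\noindent{\bf Step 1:} We claim that $\kappa^{-1}(\ell)$ lies in the interior of $\wt X$.

First, no nonzero power of $g$ preserves a component of $\partial\wt X$. Indeed, in each of the amalgams of Proposition \ref{X}(3), an element of $H$ which is conjugate into $\pi_1(S_\pm)$ is conjugate in $H$ into $\pi_1(R_\pm)$. This is ruled out by Lemma \ref{model}(2).

Suppose that an orbit of $\varphi^\sharp$ in $\kappa^{-1}(\ell)$ has a point on or beyond a component $\Pi$ of $\partial\wt X$. Orbits cross $\Pi$ in one direction only, so a half of this orbit lies beyond $\Pi$. Since $g$ preserves $\wt X$, both $\ell$ and this orbit stay within a bounded distance of $\wt X$. The half-orbit therefore stays within a bounded distance of $\Pi$. Hence $g^k\Pi$ meets a fixed ball for infinitely many $k$. Only finitely many components of $\partial\wt X$ meet that ball, so a nonzero power of $g$ preserves $\Pi$. This contradiction proves the claim.

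\medskip
\noindent{\bf Step 2:} Fix $p\in\ell$, and identify the space of orbits of $\varphi$ in $\HH$ with the lifted fiber through $p$. On this plane $g$ fixes $p$, expands the stable prongs and contracts the unstable ones. Choose a stable prong and an adjacent unstable prong at $p$. Let $a_0$ be a short unstable arc crossing the first, and let $b_0$ be a short stable arc crossing the second. We take both arcs close to $p$ and disjoint from the singular points.

For all large $k$, the images of $a_0$ and $g^kb_0$ in the orbit space cross at exactly one point, which is interior to both. We identify $a_0$ and $b_0$ with their preimages under $\kappa$. By Step 1, we may assume that these lie in the interior of $\wt X$.

Points with dense forward orbit in $N$ are dense in every unstable arc, and points with dense backward orbit are dense in every stable arc. We choose the endpoints of $a_0$ and $b_0$ to be such points. Their orbits must cross the preimage of $\partial X$. So the forward orbits of the endpoints of $a_0$ reach $\partial_+\wt X$, and the backward orbits of the endpoints of $b_0$ reach $\partial_-\wt X$. Adding these orbit segments to $a_0$ and $b_0$, we obtain properly embedded arcs $a$ and $b$, with $\partial a\subset\partial_+\wt X$ and $\partial b\subset\partial_-\wt X$.

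Let $k$ be large, so that $g^kb$ lies higher than $a$. Let $L$ be so large that $g^kb$ misses $A_L$ and $\hh\circ\kappa<L$ on $a$. Flowing $a_0$ forward until it reaches $A_L$ sweeps out an $L$-filling $\Sigma$ of $a$. Exactly one orbit through $a_0$ meets $g^kb$, and it does so at an interior point of $g^kb_0$. Its segment from $a_0$ to $g^kb_0$ lies in $\wt X$, since an orbit which has left $\wt X$ never returns. There $\Sigma$ is a piece of an unstable leaf and $g^kb_0$ is a stable arc, crossing at a nonsingular point. Hence
\begin{equation}\label{one}
\Sigma\cdot g^kb=\pm1.
\end{equation}

\medskip
\noindent{\bf Step 3:} By \eqref{gen}, there are a $2$-chain $\tau$, a finite set $\mathcal V\subset G$ and integers $n_v$ such that
$$\partial\tau\equiv a-\sum_{v\in\mathcal V}n_v\,v\alpha\pmod{\partial_+\wt X}.$$
These data do not depend on $k$. By \eqref{fill}, the chain $\tau+\sum_vn_v\Sigma_m(v)$ is another $L$-filling of $a$ when $m$ is large. By Lemma \ref{comp} and \eqref{one}, it meets $g^kb$.

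For large $k$ the arc $g^kb$ misses $\tau$. So it meets $vu\sigma$ for some $v\in\mathcal V$ and some positive or empty word $u$ in $x_1,\dots,x_n$. As $G$ acts properly discontinuously, there is a finite set $\mathcal V'\subset G$, independent of $k$, with $g^k\in\mathcal Vu\mathcal V'$.

Apply the retraction $G\to H$. We find that the reduced word of $g^k$ in $x_1,\dots,x_n$ contains a bounded number of inverse letters as $k\to\infty$. So the cyclic reduction of $g$ contains none. Since $g\in F$, this cyclic reduction is a positive word in $g_1,\dots,g_r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{m1}:} Combine Propositions \ref{exist} and \ref{only}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{m2}:} Identify all the vertices of $\mathcal G$ to obtain a directed rose. Its fundamental group $F$ is free on the edges of $\mathcal G$ and has $\pi_1(\mathcal G)$ as a free factor. By Lemma \ref{free}, the inclusion $\pi_1(\mathcal G)<\G$ extends to an embedding of $F$ in $\G$. A cyclically reduced closed path in $\mathcal G$ spells a cyclically reduced word in the edges, and this word is positive exactly when the path is directed. Now apply Theorem \ref{m1}. \qed

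\medskip
\noindent{\bf Proof of Corollary \ref{m3}:} Sufficiently high powers of $\gamma_1,\dots,\gamma_k$ form a basis of a free group. Take the corresponding rose and subdivide each petal into two edges. According to the option chosen, direct both edges forward, both backward, or one each way. Then apply Theorem \ref{m2}. \qed

\end{document}
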